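\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Infinitely many exact Lagrangian tori in Milnor fibers from one Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We iterate one Dehn twist on one explicit torus to give a short proof of
Capovilla-Searle's theorem that the Milnor fibers of the $T_{p,q,r}$
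singularities contain infinitely many Hamiltonian isotopy classes of exact
Lagrangian tori. Our tori are all Lagrangian isotopic, and they are
distinguished by the grading on Floer cohomology.
\end{abstract}

\maketitle

\section{Introduction}

A closed exact Lagrangian surface $L$ and a Lagrangian sphere $S$ in a Liouville
$4$-manifold determine a sequence of exact Lagrangians $\tau_S^k(L)$, where
$\tau_S$ is the Dehn twist along $S$. Seidel~\cite{Seidel_knotted,Seidel_graded}
used such sequences to produce knotted Lagrangian spheres. We apply his method to
tori in the affine surfaces
$$T_{p,q,r}=\{(x,y,z)\in\C^3~|~x^p+y^q+z^r+xyz=1\}$$
and in the Milnor fibers of the singularities of the same name. Throughout,
$\kappa=\frac1p+\frac1q+\frac1r$.

\begin{theorem}\label{thm:main}
Let $p,r\geq1$ and $q\geq2$. Let $X$ be the affine surface $T_{p,q,r}$ or, if
$\kappa\leq1$, the completed Milnor fiber of a $T_{p,q,r}$ singularity. Then $X$
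contains exact Maslov-$0$ Lagrangian tori $L_k$, $k\in\Z$, no two of which are
Hamiltonian isotopic. They are primitive in $H_2(X;\Z)$, and they are all
Lagrangian isotopic, hence smoothly isotopic.
\end{theorem}

For $q\geq3$, and with smooth isotopy in the conclusion, this is the main theorem
of Capovilla-Searle~\cite[Theorem 1.1]{CS}.

For $\kappa\leq1$, a $T_{p,q,r}$ singularity is the germ at the origin of
$x^p+y^q+z^r+\alpha xyz$, where $\alpha\in\C$ avoids a finite set.
Keating~\cite[Theorem 5.7]{Keating} found the first exact Lagrangian torus in
its Milnor fiber. Shende, Treumann and Williams~\cite[Example 6.3]{STW} sketched
how Lagrangian disk surgery should give infinitely many. For the three triples
with $\kappa=1$, Vianna~\cite[Section 6.2]{Vianna} obtained infinitely many from
monotone tori in del Pezzo surfaces. The proof in~\cite{CS} converts a Lefschetz
fibration of Keating into a Weinstein handlebody diagram. It then uses Legendrian
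Kirby calculus to expose a link whose infinitely many fillings are distinguished
by the augmentation computations of Casals and Ng~\cite{Casals_Ng}.

We use none of these results, and work from the defining equation. If the
monomials $x^p$ and $z^r$ are dropped, what remains is, up to a sign, the conic
bundle $xyz=1+y^q$. In it we write down a torus $L$ and a sphere $S$ that meet in
a circle. The positive real locus $K$ meets $L$ once and misses $S$. This
configuration survives when the two monomials are restored. Twisting along $S$
shifts the degree of $HF^*(L,S)$ and leaves $HF^*(L,K)$ alone, so the tori
$\tau_S^k(L)$ are distinct. They are primitive because each meets $K$ once. They
are Lagrangian isotopic because a non-exact Lagrangian isotopy moves $L$ off the
support of the twist. No holomorphic curve has to be counted.

The use of the grading shift to distinguish twisted Lagrangians is due to
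Seidel~\cite[Section 5]{Seidel_graded}, and that argument is the closest
predecessor of ours. Yau~\cite{Yau} has studied iterated twists of surfaces in
plumbings by a different method. Spheres and tori lying over curves in the base
of a conic bundle are standard~\cite{Khovanov_Seidel,Auroux,Lekili_Maydanskiy};
compare also the local model for Keating's torus in~\cite[Section 5]{Keating}.
The contribution of this note is the choice of the triple $(L,S,K)$ and the
observation that it gives the whole theorem. Our tori form a single orbit of a
symplectomorphism, and we do not compare them with the tori of~\cite{CS}
or~\cite{Vianna}.

\subsection{Outline of the article}
Section~\ref{sec:background} states the standard facts that we use.
Section~\ref{sec:twist} shows that a suitable triple $(L,S,K)$ yields infinitely
many tori. Section~\ref{sec:milnor} constructs the triple and proves
Theorem~\ref{thm:main}.

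\section{Background}\label{sec:background}

\subsection{Liouville $4$-manifolds and exact Lagrangian surfaces}

A \textbf{Liouville manifold} $(X,\lambda)$ is the completion of a compact
Liouville domain. A symplectic embedding $\Phi$ is \textbf{exact} if
$\Phi^*\lambda-\lambda$ is exact. If two Liouville structures on a compact domain
are joined by a path of Liouville structures, their completions are exact
symplectomorphic~\cite[Proposition 11.8]{CE}.

We write $v=(x,y,z)$ for a point of $\C^3$. For a real function $\phi$ on $\C^3$
put $\lambda_\phi=-\frac14\,d\phi\circ i$. The standard Liouville form is
$$\lambda=\lambda_{|v|^2}
=\tfrac12\left(|x|^2\,d\arg x+|y|^2\,d\arg y+|z|^2\,d\arg z\right).$$
With this form, a smooth affine surface in $\C^3$ is the completion of its
intersection with a large ball. Indeed, the Liouville field is the gradient of
$|v|^2/4$, it grows at most linearly, and $|v|^2$ has finitely many critical
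values on the surface~\cite[Corollary 2.8]{Milnor}.

All our manifolds come with a trivialization $\Omega$ of the canonical bundle, up
to homotopy. On a smooth surface $\{F=0\}\subset\C^3$ we take the residue form
$\Omega=dx\wedge dy/\partial_zF$. A \textbf{grading} of a Lagrangian surface $N$
is a lift to $\R$ of the phase $\arg\Omega(TN)\colon N\to\R/\pi\Z$, and $N$ is
\textbf{Maslov-$0$} if it has a grading. We call $N$ \textbf{exact} if
$\lambda|_N$ is exact, and \textbf{conical} if it is properly embedded and
$\lambda|_N=0$. The Liouville field is tangent to a conical Lagrangian, so its
ends are cylinders over Legendrians. Lagrangian spheres are automatically exact
and Maslov-$0$.

\subsection{Graded Floer cohomology and Dehn twists}

Let $L$ and $N$ be graded exact Lagrangians, with $L$ closed and $N$ closed or
conical. Their Floer cohomology $HF^*(L,N)$ is a finite-dimensional $\Z$-graded
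vector space over $\Z/2$; see~\cite[Section 2]{Seidel_graded}
and~\cite[Section 5]{Khovanov_Seidel}. It is unchanged when $L$ and its grading
are moved by a Hamiltonian isotopy. It is also unchanged when a compactly
supported, exact, graded symplectomorphism is applied to both $L$ and $N$. Shifts
of the gradings act by
$$HF^i(L[j],N[k])=HF^{i+k-j}(L,N).$$
If $L\cap N$ is one transverse point, then $HF^*(L,N)$ has rank one. We need two
further facts.

\begin{theorem}[Po\'zniak {\cite[Theorem 3.4.11]{Pozniak}}; see also
{\cite[Section 3]{Seidel_knotted}}]\label{thm:pozniak}
If two closed exact Lagrangians intersect cleanly in a connected manifold $C$,
their Floer cohomology is isomorphic to $H^*(C;\Z/2)$ as an ungraded vector
space.
\end{theorem}

The \textbf{Dehn twist} $\tau_S$ along a Lagrangian $2$-sphere $S$ is an exact
symplectomorphism that preserves $S$. It can be chosen with compact support in an
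arbitrarily small Weinstein neighborhood $U$ of $S$.

\begin{lemma}[Seidel {\cite[Section 5, Lemma 5.7]{Seidel_graded}}]\label{lem:shift}
The twist $\tau_S$ has a grading that is trivial outside $U$. With this grading,
$\tau_S(S)=S[-1]$ as graded Lagrangians.
\end{lemma}

\subsection{Parallel transport}\label{sec:transport}

Let $F_s$ be a smooth path of polynomials on $\C^3$, and write
$\nabla F=(\partial_xF,\partial_yF,\partial_zF)$. Where $\nabla F_s\neq0$, put
\begin{equation}\label{eq:transport}
V_s=-(\partial_sF_s)\,\frac{\overline{\nabla F_s}}{|\nabla F_s|^2}.
\end{equation}
Since $dF_s(V_s)=-\partial_sF_s$, the flow $\Phi_s$ of $V_s$ carries
$\{F_0=0\}$ into $\{F_s=0\}$ wherever it is defined. The vector $V_s$ is
Hermitian orthogonal, hence symplectically orthogonal, to $\{F_s=0\}$. Cartan's
formula therefore gives $\partial_s\Phi_s^*\lambda=d(\lambda(V_s)\circ\Phi_s)$ on
$\{F_0=0\}$, so $\Phi_s$ is an exact symplectic embedding. It preserves the
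Maslov-$0$ condition, because the residue forms depend continuously on $s$.

\section{Exact Lagrangian tori and Dehn twists}\label{sec:twist}

In this section we isolate the configuration that produces the tori.

\begin{definition}\label{defn:triple}
A \textbf{twisting triple} $(L,S,K)$ in a Liouville $4$-manifold consists of an
exact Maslov-$0$ Lagrangian torus $L$, a Lagrangian sphere $S$, and an orientable
conical Maslov-$0$ Lagrangian $K$, such that
\begin{enumerate}[label=(\alph*)]
\item $L$ and $S$ intersect cleanly in one circle;
\item $K$ meets $L$ transversely in one point and is disjoint from $S$;
\item there is a Lagrangian isotopy $L^\mu$, $\mu\in[0,1]$, with $L^0=L$ and
$L^1\cap S=\varnothing$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $(L,S,K)$ be a twisting triple, and let $\tau$ be a Dehn twist along $S$
supported in a Weinstein neighborhood disjoint from $K\cup L^1$. Then the tori
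$L_k=\tau^k(L)$, $k\in\Z$, are exact, Maslov-$0$, primitive in homology, all
Lagrangian isotopic, and pairwise not Hamiltonian isotopic.
\end{proposition}

\begin{proof}
Each $L_k$ is exact and Maslov-$0$ because $\tau$ is exact and graded. Since
$\tau$ is the identity near $K$, the torus $L_k$ meets $K$ transversely in one
point. Intersection with $K$ is thus a homomorphism $H_2(X;\Z)\to\Z$ sending
$[L_k]$ to $\pm1$, and so $[L_k]$ is primitive. The family $\tau^k(L^\mu)$ is a
Lagrangian isotopy from $L_k$ to $\tau^k(L^1)=L^1$, which does not depend on $k$.

Fix gradings of $L$, $S$ and $K$. By Lemma~\ref{lem:shift}, $\tau^{-k}(S)=S[k]$
and $\tau^{-k}(K)=K$ as graded Lagrangians. Therefore
\begin{equation}\label{eq:shift}
HF^i(L_k,S)\cong HF^{i+k}(L,S),\qquad HF^i(L_k,K)\cong HF^i(L,K).
\end{equation}
We have $HF^*(L,S)\neq0$ by (a) and Theorem~\ref{thm:pozniak}, and
$HF^*(L,K)\neq0$ by (b). So we may define
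$$n(L_k)=\min\{i~|~HF^i(L_k,S)\neq0\}-\min\{i~|~HF^i(L_k,K)\neq0\}.$$
Regrading $L_k$ changes both minima by the same amount. Hence $n(L_k)$ depends
only on the Hamiltonian isotopy class of the ungraded torus $L_k$.
By~\eqref{eq:shift}, $n(L_k)=n(L_0)-k$.
\end{proof}

\section{Constructing the tori in Milnor fibers}\label{sec:milnor}

Fix $p,r\geq1$ and $q\geq2$. For real $t\geq0$ let
$$X_t=\{xyz=1+y^q+t(x^p+z^r)\}\subset\C^3,\qquad K_t=X_t\cap\R_{>0}^3.$$
The surface $X_t$ misses the boundary of the octant $\R^3_{>0}$, because there
the left side of the equation is $0$ and the right side is at least $1$. So $K_t$
is a closed subset of $X_t$. When the equation cuts out $X_t$ transversely, $K_t$
is a regular level set in $\R^3_{>0}$, and hence an orientable surface. On $K_t$
the form $\lambda$ vanishes and $\Omega$ is real, so $K_t$ is then a conical
Maslov-$0$ Lagrangian.

We first treat $t=0$, where
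$$X_0=\{xz=g(y),~y\neq0\},\qquad g(y)=\frac{1+y^q}{y}.$$
This surface is smooth, since the zeros $e^{(2j+1)\pi i/q}$ of $g$ are simple.

\begin{proposition}\label{prop:model}
The surface $X_0$ contains a twisting triple $(L,S,K_0)$.
\end{proposition}

\begin{proof}
The circle action $(x,y,z)\mapsto(e^{i\varphi}x,y,e^{-i\varphi}z)$ on $X_0$ is
Hamiltonian, with moment map proportional to $|x|^2-|z|^2$. Consequently every
invariant surface in a level set of $|x|^2-|z|^2$ is Lagrangian. Each level set
contains exactly one orbit over each $y\in\C^*$.

\textbf{The sphere.} The arc
$\sigma=\{e^{i\theta}~|~\pi/q\leq\theta\leq3\pi/q\}$ joins two consecutive zeros
of $g$. Let
$$S=\{y\in\sigma,~|x|=|z|\}\subset X_0.$$
This is a family of circles over $\sigma$ that collapse at the two endpoints.
Near a collapsed circle, $(x,z)$ are coordinates on $X_0$, and $g(\sigma)$ has
the form $\{se^{i\vartheta(s)}~|~s\geq0\}$ with $\vartheta$ smooth. There $S$ is
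the graph $z=\bar x\,e^{i\vartheta(|x|^2)}$. Thus $S$ is a smooth Lagrangian
sphere. It misses $K_0$, because $q\geq2$ implies $1\notin\sigma$.

\textbf{The torus.} Let $u\colon\R/2\pi\Z\to\R$ be a smooth function with simple
zeros at $0$ and $2\pi/q$ and no other zeros. The curve
$\gamma(\theta)=e^{u(\theta)+i\theta}$ meets the unit circle transversely, at $1$
and $e^{2\pi i/q}$ only. It therefore avoids the zeros of $g$ and crosses
$\sigma$ once. Define Lagrangian tori
$$L^\mu=\{y\in\gamma,~|x|^2-|z|^2=\mu\}\subset X_0,\qquad L=L^0.$$
Then $L^1\cap S=\varnothing$, which is (c). Away from the zeros of $g$, the level
set $\{|x|=|z|\}$ is a circle bundle over the $y$-plane. In it, $L$ and $S$ are
the preimages of two curves that cross transversely once. This gives (a).

On $X_0\cap\{x\neq0\}\cong(\C^*)^2$, the map $(\varphi,\theta)=(\arg x,\arg y)$
is a submersion to $(\R/2\pi\Z)^2$. Its zero fiber is $K_0$, and its restriction
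to $L$ is a diffeomorphism. This gives (b). In these coordinates on $L$, the form
$\Omega=d\log x\wedge d\log y$ satisfies
$$\Omega(\partial_\varphi,\partial_\theta)=i\,(u'(\theta)+i)=-1+iu'(\theta).$$
This number stays in the left half plane, so $L$ is Maslov-$0$.

\textbf{Exactness.} On $L$ we have $|x|^2=|z|^2=|g|$ and $\arg x+\arg z=\arg g$.
Hence $\lambda|_L$ is the pullback of the form
$$\beta=\tfrac12\left(|y|^2\,d\arg y+|g|\,d\arg g\right)$$
on the $y$-plane, and $L$ is exact if $\int_\gamma\beta=0$. With $dA$ the
Euclidean area form,
$$d\beta=\Big(1+\frac{|g'|^2}{2|g|}\Big)\,dA.$$
This density is at least $1$, and it is asymptotic to $\frac12|y|^{-3}$ as
$y\to0$. So every sector has infinite area both near $\infty$ and near $0$. Add
to $u$ a growing multiple of a nonnegative bump function supported in $\{u>0\}$.
The region swept out by $\gamma$ misses the unit circle, so
$\int_\gamma\beta\to+\infty$ by Stokes' theorem. Subtracting a growing bump
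supported in $\{u<0\}$ gives $\int_\gamma\beta\to-\infty$ in the same way.
Neither operation affects the zeros of $u$. By the intermediate value theorem we
can choose $u$ with $\int_\gamma\beta=0$.
\end{proof}

To pass from $X_t$ to $T_{p,q,r}$ we need to know that parallel transport does
not escape to infinity. This follows from an estimate of a kind familiar from the
study of tame polynomials~\cite{Broughton}, which we prove directly.

\begin{lemma}\label{lem:coefficients}
For all sufficiently small $t>0$, the surfaces $X_t$ and $T_{p,q,r}$ are smooth,
and parallel transport gives an exact symplectomorphism between them.
\end{lemma}

\begin{proof}
Consider the polynomials $F=ax^p+by^q+cz^r+xyz-1$. Let $m=pqr(\kappa-1)\in\Z$ and
$$\Delta=(-p)^{-qr}(-q)^{-pr}(-r)^{-pq}(1-\kappa)^{-m},$$
with the convention $0^0=1$. The set
$$\mathcal U=\{(a,b,c)\in\C^3~|~a^{qr}b^{pr}c^{pq}\neq0,\Delta\}$$
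is the complement of a complex hypersurface, so it is connected. For small $t>0$
it contains the point $(-t,-1,-t)$, which defines $X_t$. It also contains the
point $(1,1,1)$, which defines $T_{p,q,r}$, because
$$|\Delta|^{-1/(pqr)}=p^{1/p}q^{1/q}r^{1/r}\,|\kappa-1|^{\kappa-1}>1.$$
This inequality is clear if $\kappa\leq1$. To check it when $w=\kappa-1>0$, we
may assume $p\leq q\leq r$. If $p=1$, then $w=\frac1q+\frac1r$ and the product is
$(qw)^{1/q}(rw)^{1/r}>1$. Otherwise $p=2$ and $q\in\{2,3\}$, so
$p^{1/p}q^{1/q}\geq2$, while $w^w\geq e^{-1/e}>\frac12$.

Join the two points by a smooth path in $\mathcal U$, with polynomials $F_s$ for
$s\in[0,1]$. Write $A,B,C,D$ for the monomials $ax^p,by^q,cz^r,xyz$, and set
$$E=|x\,\partial_xF_s|+|y\,\partial_yF_s|+|z\,\partial_zF_s|
=|pA+D|+|qB+D|+|rC+D|.$$
We claim that $|D|$ is at most a constant times $E$ on $\{F_s=0\}$, uniformly in
$s$. If not, there is a sequence of points and parameters with $D\neq0$ and
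$E/|D|\to0$. Along it,
$$\frac AD\to-\frac1p,\qquad\frac BD\to-\frac1q,\qquad\frac CD\to-\frac1r,\qquad
\frac1D=\frac{A+B+C+D}{D}\to1-\kappa.$$
It follows that
$$a^{qr}b^{pr}c^{pq}=(A/D)^{qr}(B/D)^{pr}(C/D)^{pq}D^m\to\Delta,$$
which is impossible on a compact path in $\mathcal U$. This proves the claim.

Since $|A|+|B|+|C|\leq E+3|D|$ and $E\leq|v|\,|\nabla F_s|$, there is a constant
$M$ such that
$$1\leq|A|+|B|+|C|+|D|\leq M\,|v|\,|\nabla F_s|\qquad\text{on }\{F_s=0\}.$$
In particular $\nabla F_s\neq0$ there. Moreover
$\partial_sF_s=(\dot a/a)A+(\dot b/b)B+(\dot c/c)C$, so the vector
field~\eqref{eq:transport} is bounded by a constant times $|v|$ on these
surfaces. Its flow exists along the whole path in both directions.
\end{proof}

\begin{mainagain}
Let $p,r\geq1$ and $q\geq2$. Let $X$ be the affine surface $T_{p,q,r}$ or, if
$\kappa\leq1$, the completed Milnor fiber of a $T_{p,q,r}$ singularity. Then $X$
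contains exact Maslov-$0$ Lagrangian tori $L_k$, $k\in\Z$, no two of which are
Hamiltonian isotopic. They are primitive in $H_2(X;\Z)$, and they are all
Lagrangian isotopic, hence smoothly isotopic.
\end{mainagain}

\begin{proof}
By Proposition~\ref{prop:criterion}, it is enough to find a twisting triple in a
Liouville manifold that is exact symplectomorphic to $X$.

\textbf{The affine surface.} Take the triple of Proposition~\ref{prop:model}, and
let $N\subset X_0$ be a relatively compact open set containing $S$ and the tori
$L^\mu$, $\mu\in[0,1]$. Choose $t_0>0$ so small that
Lemma~\ref{lem:coefficients} applies for $0<t\leq t_0$, and that parallel
transport $\Phi_t\colon N\to X_t$ in the family $(X_t)$ is defined for
$0\leq t\leq t_0$, with image in a fixed ball $\mathcal B\subset\C^3$.

The equations of the $X_t$ are real, so the vector field~\eqref{eq:transport} is
tangent to $\R^3$. A trajectory that meets $\R^3$ therefore lies in $\R^3$. It
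cannot enter or leave the positive octant, since no $X_t$ meets the boundary of
that octant. Hence $\Phi_t^{-1}(K_t)=K_0\cap N$. By Section~\ref{sec:transport},
$$(\Phi_t(L),\Phi_t(S),K_t)$$
is a twisting triple in $X_t$ for $0<t\leq t_0$, with isotopy $\Phi_t(L^\mu)$.
Lemma~\ref{lem:coefficients} now proves the theorem for $T_{p,q,r}$.

\textbf{The Milnor fiber.} Let $\kappa\leq1$. When $\kappa<1$, the polynomial
$x^p+y^q+z^r+xyz$ has critical points besides the origin, so we do not identify
the Milnor fiber with the affine surface. We realize it as a domain in some $X_t$
instead.

Up to exact symplectomorphism, the completed Milnor fiber of
$x^p+y^q+z^r+\alpha xyz$ is independent of $\alpha$, of the holomorphic
coordinates, and of the choices in its
definition~\cite[Lemmas 2.6, 2.7 and 2.16]{Keating}. After rescaling the
coordinates, and decreasing $t_0$ if necessary, we may represent the singularity
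by
$$f=xyz-y^q-t_0(x^p+z^r).$$
The Milnor fiber is the Liouville domain
$(f^{-1}(\e)\cap\{|v|\leq\delta\},\lambda)$, where $\delta>0$ is small and fixed,
and $\e\in(0,1)$ is any sufficiently small number. Put
$$\nu=\frac{1-1/q}{1/p+1/r}\geq1,\qquad
\rho(x,y,z)=(\e^{\nu/p}x,\,\e^{1/q}y,\,\e^{\nu/r}z),\qquad
t=t_0\e^{\nu-1}\in(0,t_0].$$
Then $f\circ\rho=\e\,(xyz-y^q-t(x^p+z^r))$. So $\rho$ identifies the Milnor fiber
with $(W,\lambda_\psi)$, where
$$\psi(v)=|\rho(v)|^2,\qquad W=X_t\cap\{\psi\leq\delta^2\}.$$
Take $\e$ so small that $\psi<\delta^2/2$ on $\mathcal B$. Then $W$ contains
$\Phi_t(N)$.

It remains to make the Liouville form standard on $\mathcal B$. Let $h$ be a
smooth convex function that vanishes on $(-\infty,\delta^2/2]$ and has slope $1$
near $\delta^2$. For $\eta>0$, the function $\phi=h(\psi)+\eta|v|^2$ is strictly
plurisubharmonic. The forms $(1-s)\lambda_\psi+s\lambda_\phi$, $s\in[0,1]$, are
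primitives of K\"ahler forms on $W$, and near $\partial W$ they equal
$\lambda_\psi+s\eta\lambda$. For small $\eta$, all their Liouville fields
therefore point out of $W$. Thus the completion of $(W,\lambda_\phi)$ is exact
symplectomorphic to $X$.

The form $\lambda_\phi=h'(\psi)\,\rho^*\lambda+\eta\lambda$ equals $\eta\lambda$
on $\mathcal B$. It also vanishes on $\R^3$, so $K_t\cap W$ extends to a conical
Lagrangian $\widehat K$ in the completion. The complex structure and $\Omega$
have not changed. Hence $(\Phi_t(L),\Phi_t(S),\widehat K)$ is a twisting triple
in the completion of $(W,\lambda_\phi)$.
\end{proof}

\begin{remark}
The tori $L_k$ and the isotopies between them lie in one compact set. The
negative Liouville flow moves this set into the uncompleted Milnor fiber, so
Theorem~\ref{thm:main} holds there as well.
\end{remark}

\end{document}
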